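# Determining sound speed, damping and source in fractional wave equations from one measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider photoacoustic tomography in a medium whose sound speed and fractional damping terms are unknown. We prove that a single wave, recorded on a small set for a short time, determines its source, the sound speed, and the number, orders and space-dependent coefficients of the damping terms. This holds in every dimension $d\ge2$, for bounded measurable coefficients and every nonzero nonnegative source, provided that the orders together with $1$ are rationally independent. We treat the whole space with one constant damping coefficient, a half space with an absorbing boundary, and any smooth bounded domain with a generic absorbing wall. In the last case every nonzero source is allowed.

**Keywords:** inverse problems, fractionally damped wave equation, photoacoustic tomography, passive measurement

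**MSC 2020 classification:** 35R30, 35R11, 35L05

## 1 Introduction

The attenuation of ultrasound in tissue follows a power law in frequency. A standard model for this, due to Caputo [4] and Wismer [19], reads in its multiterm form

$$u_{tt}-c(x)^2\Delta u-\sum_{k=1}^N b_k(x)\,\partial_t^{\alpha_k}\Delta u=\sigma(t)f(x).\tag{1}$$

In photoacoustic tomography a laser pulse generates the source, and $f$ is the image to be found. The sound speed and the damping terms belong to the same tissue and are also unknown. The natural question is whether the one wave that is recorded determines all of them.

Kaltenbacher and Rundell [11], continuing [10], proved uniqueness results for damping terms with constant coefficients. They additionally recovered either $f$, when $c$ is known, or $c$, in one space dimension from two experiments that excite all modes. Acosta and Palacios [1] recover the source in a known heterogeneous medium with fractional attenuation.

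Joint recovery of $c$ and $f$ has mostly been studied without damping, where it is open in general [17] and its linearisation is unstable [18]. Uniqueness is known under structural assumptions. These include radial symmetry [7], independence of one variable [16], harmonicity or monotonicity conditions [13, 15], piecewise constant speeds [12], and a prescribed relation between $f$ and $c$ [17]. On closed manifolds there are generic results under geometric conditions on the observation set [6].

We show that fractional damping of irrational order removes the need for such assumptions on $c$ and $f$. Our main result, Theorem 3.1, states that one measurement determines $N$, $\alpha_k$, $b_k(x)$, $c(x)$ and $f(x)$ simultaneously. The sound speed need not be smooth, nontrapping, close to a constant or generic.

The proof rests on the fact that the Laplace variable $s$ and its powers $s^{\alpha_k}$ can be varied independently in the data. One measurement thus determines the response of a whole family of media to the same source. This family has a limit in which the medium is known. Expanding around that limit reduces the global nonlinear problem to linear ones, which we solve.

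Several ingredients have precedents. Irrational orders are used to separate terms in inverse source problems for fractional diffusion in [2, 9]. Low frequency expansions were brought to the joint problem in [16]. Kian and Uhlmann [14] exploit nonlocal attenuation to solve problems that are open without it, using a fractional Laplacian and infinitely many controlled sources. A varying Robin parameter, which we extract from a single experiment, is part of the data in [8].

Subsections 1.1 and 1.2 specify the models and the data. Section 2 treats the forward problem and its low frequency structure. Section 3 contains the uniqueness proofs.

### 1.1 Models

Let $d\ge2$. We pose (1) in one of the following domains $\Omega$. Where there is a boundary we impose the absorbing condition $\partial_\nu u+\gamma u_t=0$, with $\gamma$ known.

- **(a)** $\Omega=\mathbb R^d$.
- **(b)** $\Omega=\{(x',x_d):x_d>0\}$, and $\gamma>0$ is constant.
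- **(c)** $\Omega$ is bounded, connected and smooth, and $\gamma\in C(\partial\Omega)$ is positive.

The object lies in a compact set $K\subset\Omega$ with $\Omega\setminus K$ connected. We write $b_0=c^2$ and $\alpha_0=0$. A model $(N,\alpha_k,b_k,f)$ is *admissible* if it satisfies the following conditions.

**(A1)** $N\ge1$, $\alpha_1,\dots,\alpha_N\in(0,1)$, and $1,\alpha_1,\dots,\alpha_N$ are linearly independent over $\mathbb Q$.

**(A2)** Each $b_k\in L^\infty(\Omega)$ is nonnegative, is not identically zero, and equals a constant $b_k^e\ge0$ outside $K$. The terms are numbered so that $\alpha_1$ is the largest order with $b_k^e>0$. Both $b_0$ and $b_1$ have positive lower bounds.

**(A3)** $f\in L^2(\Omega)$ is real and vanishes outside $K$. Moreover:

- in case (a), $b_1$ is constant and $\int f\ne0$;
- in case (b), $\int f/b_1\ne0$;
- in case (c), $f\neq0$.

Almost every choice of orders satisfies (A1), and for $N=1$ it says that $\alpha_1$ is irrational. The conditions on $f$ hold whenever $f\ge0$ and $f\ne0$, as in photoacoustics. Terms with $b_k^e=0$ act only inside the object, and we call them *hidden*. The others are *exterior* terms.

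Solutions vanish for $t<0$, and $\partial_t^\alpha$ is the causal convolution operator with Laplace symbol $s^\alpha$. For vanishing initial values this is the Caputo derivative. The factor $\sigma$ is a known distribution supported in $[0,\infty)$, with $0\in\operatorname{supp}\sigma$. The photoacoustic pulse is $\sigma=\delta'$.

### 1.2 Inverse problems

Fix any $T>0$. We observe $u$ for $t<T$ on one of the following sets.

- **(i)** A nonempty open set $O\subset\Omega\setminus K$. In this case the exterior terms are unknown as well.
- **(ii)** A nonempty relatively open subset $\Sigma$ of $\partial\Omega$ or, in case (a), of a sphere enclosing $K$. In this case the orders and constants $b_k^e$ of the exterior terms, including $b_0^e$, are known.

We compare two models with the same $\Omega,\gamma,K,\sigma$, and mark the second by a tilde.

## 2 The forward problem

### 2.1 Analysis of the forward problem

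Put $M(x,s)=\sum_{k=0}^Nb_k(x)s^{\alpha_k}$. A solution $E$ of (1) with $\sigma=\delta$ is understood as a causal function whose Laplace transform solves

$$-\Delta \hat E+\frac{s^2}{M}\hat E=\frac fM\ \text{ in }\Omega,\qquad \partial_\nu\hat E+s\gamma\hat E=0\ \text{ on }\partial\Omega\tag{2}$$

weakly in $H^1(\Omega)$ for large $\operatorname{Re}s$. For general $\sigma$ the solution is $u=\sigma*E$.

**Theorem 2.1.** *Assume (A2), with orders $\alpha_1,\dots,\alpha_N\in(0,1]$, and let $f\in L^2(\Omega)$. There is a unique exponentially bounded solution $E\in C(\mathbb R;H^1(\Omega))$. It is analytic in $t>0$.*

*Proof.* Fix $\vartheta_0\in(\frac\pi2,\frac{\pi}{2-\alpha_1})$. Let $|s|$ be large and $\vartheta=\arg s\in[0,\vartheta_0]$.

The terms of $M$ with $\alpha_k\ge\alpha_1$ have arguments in $[\alpha_1\vartheta,\vartheta]$, an interval of length less than $\pi/2$. Their sum has its argument in this interval and has modulus at least $C^{-1}|s|^{\alpha_1}$. The other terms are $o(|s|^{\alpha_1})$, uniformly in $x$. Hence $V=s^2/M$ has argument within $o(1)$ of $[\vartheta,(2-\alpha_1)\vartheta]$, and
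$$C^{-1}|s|\le|V|\le C|s|^{2-\alpha_1}.$$

Thus $1$, $s$ and $V$ lie in a fixed sector of opening less than $\pi$. After multiplication by a unimodular constant, the form of (2) is coercive. The Lax–Milgram theorem gives a unique solution, holomorphic in $s$, with
$$\|\nabla\hat E\|^2+\int|V||\hat E|^2\le C|s|^{-4}\int|V||f|^2\le C|s|^{-2-\alpha_1}\|f\|^2.$$
Negative $\vartheta$ is handled by conjugation.

So $\|\hat E\|_{H^1}\le C|s|^{-1-\alpha_1/2}$, and the inverse Laplace integral converges absolutely to a causal continuous function. Deforming the contour to the rays $\arg s=\pm\vartheta_0$ proves analyticity. ∎

Suppose that two models give the same observations. Titchmarsh's convolution theorem gives $E=\tilde E$ on the observation set for $t<T$, and analyticity extends this to all $t$. Therefore $\hat E=\hat{\tilde E}$ on the observation set.

### 2.2 Resolvent equations

We now replace the powers $s^{\alpha_k}$ by free variables. For $s>0$ and $z\in[0,\infty)^N$ put
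$$m(x,z)=\Big(b_0(x)+\sum_{k=1}^Nb_k(x)z_k\Big)^{-1},$$
and let $m^e(z)$ be its value outside $K$. Let $w=w(s,z)\in H^1(\Omega)$ solve

$$-\Delta w+s^2mw=mf\ \text{ in }\Omega,\qquad\partial_\nu w+s\gamma w=0\ \text{ on }\partial\Omega.\tag{3}$$

By coercivity $w$ exists, is unique, and is real analytic in $(s,z)$. With $s^\alpha=(s^{\alpha_1},\dots,s^{\alpha_N})$ we have
$$\hat E(s)=w(s,s^\alpha).$$
This continues $\hat E$, and the equality of the data, to all $s>0$.

Let $G$ be the inverse of $-\Delta+\kappa^2$ with the boundary condition in (3), where $\kappa=s\sqrt{m^e(z)}$. In case (a) its kernel is $\Phi_\kappa(x-y)$, and the series for the modified Bessel functions gives

$$\Phi_\kappa(x)=A(\kappa^2,x)+c_d\,\kappa^{d-2}\ell(\kappa)\int_{S^{d-1}}e^{\kappa\theta\cdot x}\,d\theta.\tag{4}$$

Here $A$ is entire in $\kappa^2$ with values in $L^1_{\rm loc}$, and $c_d\ne0$. The factor $\ell(\kappa)$ equals $1$ for odd $d$ and $\log\kappa$ for even $d$.

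In case (b), Fourier transformation in $x'$ gives the kernel $\Phi_\kappa(x-y)-\Phi_\kappa(x-y^*)+H(x,y)$, where $y^*=(y',-y_d)$ and

$$H(x,y)=\frac1{(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\frac{e^{i\xi\cdot(x'-y')-\rho(x_d+y_d)}}{\rho+\gamma s}\,d\xi,\qquad \rho=\sqrt{|\xi|^2+\kappa^2}.\tag{5}$$

**Lemma 2.1.** *Let $K'$ be compact with $K\subset K'\subset\Omega$. There is a function $\mathcal G(s,\lambda,z)$ with values in the bounded operators on $L^2(K')$, holomorphic near $0\in\mathbb C^{N+2}$ and depending on $z$ only through $m^e(z)$, such that on $K'$*

$$s\,w(s,z)=\sum_{j\ge0}\big(-s\,\mathcal G\,(m-m^e)\big)^j\,\mathcal G\,mf,\qquad\lambda=s\log s,\tag{6}$$

*for small $s>0$ and small $z$.*

*Proof.* We have $w=G(mf-s^2(m-m^e)w)$, and $m-m^e$ vanishes outside $K$. It therefore suffices to write $sG=\mathcal G(s,s\log s,z)$ on $L^2(K')$. Put $\kappa=as$, where $a=\sqrt{m^e(z)}$ is holomorphic and nonzero near $z=0$.

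*Case (a).* The claim follows from (4).

*Case (b).* It remains to show that $H=H_1+H_2\log s$ with $H_1,H_2$ holomorphic in $(s,z)$. Polar coordinates give
$$H=\int_{\kappa}^\infty\Psi(\rho,\kappa^2)\frac{\rho(\rho^2-\kappa^2)^{(d-3)/2}}{\rho+\gamma s}\,d\rho,$$
where
$$\Psi=\frac{e^{-\rho(x_d+y_d)}}{(2\pi)^{d-1}}\int_{S^{d-2}}\cos\big(\sqrt{\rho^2-\kappa^2}\;\theta\cdot(x'-y')\big)\,d\theta$$
is entire in $(\rho,\kappa^2)$. Fix $L>2\max\{a(0),\gamma\}$ and split the integral at $Ls$ and $1$.

The part over $(1,\infty)$ is holomorphic, because $x_d+y_d$ has a positive lower bound on $K'\times K'$. On $(as,Ls)$, the substitution $\rho=s(a+(L-a)t)$ gives $s^{d-2}$ times a holomorphic function.

On $(Ls,1)$ put $v=Ls/\rho$. The integrand becomes
$$\rho^{d-3}\,\Psi(\rho,a^2s^2)\frac{(1-a^2v^2/L^2)^{(d-3)/2}}{1+\gamma v/L}=\rho^{d-3}\sum_{i,j\ge0}c_{ij}(s,z)\rho^iv^j,$$
with $c_{ij}$ holomorphic and $|c_{ij}|\le C2^{-i-j}$. The integral of $\rho^{d-3+i}v^j$ equals
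$$\frac{(Ls)^j-(Ls)^{d-2+i}}{d-2+i-j}\quad\text{if }j\ne d-2+i,\qquad -(Ls)^j\log(Ls)\quad\text{otherwise}.$$
Summation proves the claim.

*Case (c).* Write $GF=p/s+v$, with $p$ constant and $\int_\Omega v=0$. The weak equation is
$$\int_\Omega\nabla v\cdot\nabla\phi+p\int_{\partial\Omega}\gamma\phi+s\Big(\int_{\partial\Omega}\gamma v\phi+m^e\int_\Omega(p+sv)\phi\Big)=\int_\Omega F\phi .$$
At $s=0$ this system is boundedly invertible: $\phi=1$ determines $p$, and a Neumann problem then determines $v$. Hence $sGF=p+sv$ is holomorphic near $(s,z)=0$. ∎

**Lemma 2.2.** *Fix $z$, and let $f\in L^2$ vanish outside $K$. If $w(s,z)$ vanishes outside $K$ for all $s$ in an interval, then $f=0$.*

*Proof.* Take an open ball $B\supset K$. Extend $m$ by $m^e$, and $w$ and $f$ by zero. Then $w$ solves the Dirichlet problem in $B$, so
$$w=\sum_j\frac{P_jf}{\mu_j+s^2},$$
where $\mu_j$ and $P_j$ are the distinct eigenvalues and the eigenprojections of $-m^{-1}\Delta$ in $L^2(B,m\,dx)$. Taking residues shows that $P_jf=0$ in $B\setminus K$. Unique continuation for Schrödinger operators with bounded potentials gives $P_jf=0$ in $B$. ∎

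## 3 Uniqueness

### 3.1 Separation of the orders

**Lemma 3.1.** *Assume (A1), and let $h=\sum h_{il\mu}s^i\lambda^lz^\mu$ be holomorphic near $0$. As $s\to0^+$,*

$$h(s,s\log s,s^\alpha)\sim\sum_{i,l,\mu}h_{il\mu}\,s^{i+l+\mu\cdot\alpha}(\log s)^l,\tag{7}$$

*and no two terms have the same pair of exponents. In particular, if the left side vanishes for small $s>0$, then $h=0$.*

*Proof.* Only finitely many indices have $i+l+\mu\cdot\alpha$ below a given bound, so Taylor's theorem gives (7). By (A1), the pair $(i+l+\mu\cdot\alpha,\,l)$ determines $(i,l,\mu)$. The coefficients of an asymptotic expansion in the functions $s^e(\log s)^l$ are unique. ∎

For $\eta\in C_c^\infty(\Omega)$, Lemma 2.1 gives

$$s\int\eta\,w(s,z)\,dx=h_\eta(s,s\log s,z)\tag{8}$$

with $h_\eta$ holomorphic near $0$. Suppose that two models have the same orders and that $\hat E=\hat{\tilde E}$ outside $K$. Lemma 3.1 and analytic continuation then yield

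$$w(s,z)=\tilde w(s,z)\ \text{ in }\Omega\setminus K\qquad\text{for all }s>0,\ z\in[0,\infty)^N.\tag{9}$$

The orders do not occur in (9). In Subsections 3.2 and 3.3 we consider two sets of coefficients and sources with the same $N$ and the same constants $b_k^e$. They satisfy (A2) and (A3), except that coefficients with $k\ge2$ may now vanish identically. We show that (9) forces them to coincide.

The next lemma rests on the injectivity, for polynomials, of means over spheres through the origin; compare Cormack and Quinto [5]. We equip $S^0$ with counting measure.

**Lemma 3.2.** *Let $n\ge1$, and let $Q$ be analytic near $0\in\mathbb R^n$. Let $g$ be continuous on $[0,1]\times S^{n-1}$, with $g(0,\cdot)$ a nonzero constant. If*
$$\int_{S^{n-1}}g(\rho,\theta)\,Q(\rho(\theta+\omega))\,d\theta=0$$
*for all $\omega\in S^{n-1}$ and all small $\rho>0$, then $Q=0$ near $0$.*

*Proof.* Otherwise let $P$, of degree $D$, be the first nonzero homogeneous Taylor term of $Q$. Dividing by $\rho^D$ and letting $\rho\to0$ gives
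$$\int_{S^{n-1}} P(\omega+\theta)\,d\theta=0\qquad\text{for }|\omega|=1.$$
By Pizzetti's formula, the corresponding mean value is $\sum_ia_i\Delta^iP(\omega)$, where $a_0=1$ and all $a_i>0$.

Write $P=\sum_j|\xi|^{2j}Y_{D-2j}$, with $Y_l$ harmonic and homogeneous of degree $l$. Since
$$\Delta(|\xi|^{2j}Y_l)=2j(2j+2l+n-2)|\xi|^{2j-2}Y_l,$$
we obtain $\sum_jc_jY_{D-2j}=0$ on the unit sphere, with every $c_j\ge1$. Orthogonality of spherical harmonics gives $P=0$, a contradiction. ∎

### 3.2 The whole space

**Proposition 3.1.** *In case (a), (9) implies $f=\tilde f$ and $b_k=\tilde b_k$ for $k=0,\dots,N$.*

*Proof.* Given $\kappa>0$ and positive numbers $\tau=(\tau_0,\tau_2,\dots,\tau_N)$, choose
$$z_1=1/\tau_0,\qquad z_k=\tau_k/\tau_0\ \ (k\ge2),\qquad s=\kappa/\sqrt{m^e(z)}.$$
Then $W=w/m^e$ solves

$$-\Delta W+\kappa^2n_\tau W=n_\tau f,\qquad n_\tau=\frac{b_1+\sum_{k\ne1}\tau_kb_k^e}{b_1+\sum_{k\ne1}\tau_kb_k(x)}.\tag{10}$$

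The solution of (10) is smooth in $\tau$ near $0$, and $n_0=1$. By (9), the difference $W-\tilde W$ and its $\tau$-derivatives at $\tau=0$ are supported in $K$.

**Step 1.** The source.

At $\tau=0$ we have $(-\Delta+\kappa^2)(W-\tilde W)=f-\tilde f$. Testing with $e^{\kappa\omega\cdot x}$, $|\omega|=1$, gives
$$\int(f-\tilde f)\,e^{\kappa\omega\cdot x}\,dx=0$$
for all $\kappa$ and $\omega$. Hence $f=\tilde f$, and $W=\tilde W=\Phi_\kappa*f$ at $\tau=0$.

**Step 2.** The coefficients.

Fix $k\ne1$ and put $q=b_k-\tilde b_k$. Differentiating (10) at $\tau=0$ gives
$$(-\Delta+\kappa^2)\,\partial_{\tau_k}(W-\tilde W)=-\frac q{b_1}\,(f-\kappa^2\Phi_\kappa*f).$$
We test with $e^{\kappa\omega\cdot x}$ again and insert (4). The result is

$$\int q\,\big(f-\kappa^2A(\kappa^2,\cdot)*f\big)e^{\kappa\omega\cdot x}\,dx=c_d\,\kappa^d\ell(\kappa)\,I(\kappa,\omega),\tag{11}$$

where
$$I(\kappa,\omega)=\int_{S^{d-1}}g(\kappa,\theta)\,Q(\kappa(\theta+\omega))\,d\theta,$$
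$$g(\kappa,\theta)=\int f(y)e^{-\kappa\theta\cdot y}\,dy,\qquad Q(\xi)=\int q(x)e^{\xi\cdot x}\,dx.$$

Both $I$ and the left side of (11) are entire in $\kappa$ and invariant under $(\kappa,\omega)\mapsto(-\kappa,-\omega)$. For odd $d$ the factor $\kappa^d$ changes sign under this map, so $I=0$. For even $d$ we also get $I=0$, since $\log\kappa$ is not meromorphic at $0$.

As $g(0,\theta)=\int f\ne0$, Lemma 3.2 gives $Q=0$, and so $q=0$. Finally, $b_1=b_1^e=\tilde b_1$. ∎

### 3.3 Absorbing boundaries

In cases (b) and (c) it suffices to identify the coefficients, since Lemma 2.2 applied to $f-\tilde f$ then identifies the source. We therefore suppose that the coefficients differ and derive a contradiction.

Fix $z_2,\dots,z_N>0$ and put $z_1=1/\varepsilon$. Then
$$m=\frac{\varepsilon}{b_1+\varepsilon b'},\qquad b'=b_0+\sum_{k\ge2}b_kz_k .$$
If $b_1\ne\tilde b_1$, set $r=1$ and $q=1/b_1-1/\tilde b_1$. Otherwise choose $z_2,\dots,z_N$ so that $b'\ne\tilde b'$, and set $r=2$ and $q=(\tilde b'-b')/b_1^2$. In both situations

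$$m-\tilde m=\varepsilon^r\big(q+O(\varepsilon)\big),\qquad q\ne0,\qquad q=0\text{ outside }K.\tag{12}$$

We call a power series in $\varepsilon$ a *polynomial series* if its coefficients are polynomials in $s$ and it converges for small $\varepsilon$ when $s$ is bounded.

Let $\psi_0$ be harmonic in $\mathbb R^d$, and let $G_B$ be the Dirichlet inverse of $-\Delta$ in a ball $B\supset K$. The polynomial series
$$\psi=\sum_{j\ge0}(-s^2G_B\tilde m)^j\psi_0=\psi_0+O(\varepsilon)$$
solves $(-\Delta+s^2\tilde m)\psi=0$ in $B$. The function $w-\tilde w$ is supported in $K$ and satisfies
$$(-\Delta+s^2\tilde m)(w-\tilde w)=mf-\tilde m\tilde f-s^2(m-\tilde m)w.$$
Testing with $\psi$ gives

$$s^2\int(m-\tilde m)\,w\,\psi\,dx=\int(mf-\tilde m\tilde f)\,\psi\,dx.\tag{13}$$

The right side is a polynomial series. We show that the wave reflected at $\partial\Omega$ prevents the left side from being one for every $\psi_0$.

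#### 3.3.1 The half space

**Proposition 3.2.** *In case (b), (9) implies $f=\tilde f$ and $b_k=\tilde b_k$ for $k=0,\dots,N$.*

*Proof.* Fix $s$ and let $\varepsilon\to0$, so that $\kappa\to0$. By (4) and (5), $G$ converges in norm on $L^2(K)$ to an operator $G_0$. The kernel of $G_0$ is the sum of a part independent of $s$ and the integral (5) with $\rho=|\xi|$. Consequently $w/\varepsilon\to G_0(f/b_1)$ in $L^2(K)$.

Comparing the terms of order $\varepsilon^{r+1}$ in (13), we find that $s^2\int q\psi_0\,G_0(f/b_1)$ is a polynomial in $s$. On the other hand,
$$\int q\psi_0\,G_0(f/b_1)\,dx=\text{const}+\frac1{(2\pi)^{d-1}}\int_0^\infty\frac{\rho^{d-2}I(\rho)}{\rho+\gamma s}\,d\rho,$$
where now
$$I(\rho)=\int_{S^{d-2}}g(\rho,\theta)\int q\psi_0\,e^{\rho(i\theta\cdot x'-x_d)}\,dx\,d\theta,\qquad g(\rho,\theta)=\int\frac f{b_1}\,e^{-\rho(i\theta\cdot y'+y_d)}\,dy.$$
The function $I$ is continuous and decays exponentially. The Stieltjes transform above agrees with a rational function whose only possible pole is $s=0$. It thus has no jump across the negative axis, and the Stieltjes inversion formula gives $I(\rho)=0$ for all $\rho>0$.

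Let $j$ be the least integer for which $q_j(x')=\int x_d^{\,j}\,q(x',x_d)\,dx_d$ is not identically zero. It exists because $q\ne0$ has compact support. Put
$$Q(\xi)=\int q_j(x')\,e^{i\xi\cdot x'}\,dx'.$$
For given $\rho>0$ and $\omega\in S^{d-2}$, choose the harmonic function $\psi_0=e^{(\rho+\tau)(i\omega\cdot x'+x_d)}$. As $\tau\to0$, the inner integral in $I(\rho)$ equals
$$\frac{\tau^j}{j!}\,Q(\rho(\theta+\omega))+O(\tau^{j+1}).$$
Hence $\int_{S^{d-2}}g(\rho,\theta)Q(\rho(\theta+\omega))\,d\theta=0$. Since $g(0,\theta)=\int f/b_1\ne0$, Lemma 3.2 gives $q_j=0$, a contradiction. ∎

#### 3.3.2 Bounded domains

For $s>0$ and $g\in L^2(\partial\Omega)$, let $T_\gamma(s)g\in H^1(\Omega)$ be the harmonic function $v$ with $\partial_\nu v+s\gamma v=g$.

We call $\gamma$ *separating* if the following holds. For all $J\ge0$ and all real Lipschitz functions $g,g_0,\dots,g_J$ on $\partial\Omega$ with $gg_J\not\equiv0$, the function

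$$R(s)=s^2\int_{\partial\Omega}g\;T_\gamma(s)\Big(\sum_{j=0}^Js^jg_j\Big)\,dS,\qquad s>0,\tag{14}$$

is not a polynomial. This property involves only $\Omega$ and $\gamma$. It is independent of $K$, the medium and the source.

**Lemma 3.3.** *The separating functions form a dense $G_\delta$ subset of the positive functions in $C(\partial\Omega)$.*

*Proof.* Fix integers $J\ge0$ and $L\ge1$. Let $\mathcal P$ be the set of tuples $p=(g,g_0,\dots,g_J)$ with $C^{0,1}$ norms at most $L$ and $\max|gg_J|\ge1/L$. It is compact in the uniform norm. Let $Z(\gamma)\subset\mathcal P$ consist of the tuples for which $R$ is a polynomial. By Baire's theorem it suffices to prove that $\{\gamma:Z(\gamma)=\emptyset\}$ is open and dense.

**Step 1.** The leading coefficient.

For $v=T_\gamma(s)g_j$, the identity
$$\|\nabla v\|^2+s\int_{\partial\Omega}\gamma v^2=\int_{\partial\Omega}g_jv$$
shows that $sv$ is bounded in $L^2(\partial\Omega)$ and that $\nabla v\to0$ as $s\to\infty$. The weak equation then gives $sv\rightharpoonup g_j/\gamma$ in $L^2(\partial\Omega)$. Thus, for $p\in Z(\gamma)$, the polynomial $R$ has degree at most $J+1$, and its coefficient of $s^{J+1}$ is $\int gg_J/\gamma$.

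**Step 2.** Weak limits.

Let $\gamma_n$ have uniform positive upper and lower bounds, and suppose that $\gamma_n\rightharpoonup\gamma$ and $1/\gamma_n\rightharpoonup\beta$ weakly-$*$ in $L^\infty$. If $p_n\in Z(\gamma_n)$ and $p_n\to p$, we claim that

$$p\in Z(\gamma)\qquad\text{and}\qquad\int_{\partial\Omega}(\beta-1/\gamma)\,gg_J\,dS=0.\tag{15}$$

For fixed $s$, the harmonic functions in (14) are bounded in $H^1(\Omega)$. The trace map into $L^2(\partial\Omega)$ is compact, so we may pass to the limit in the weak equation. This gives $R_n(s)\to R(s)$.

A pointwise limit of polynomials of bounded degree is a polynomial, and the coefficients converge. Step 1 now gives (15). Applied to uniformly convergent $\gamma_n$, this also proves openness.

**Step 3.** Density.

Let $U$ be a nonempty open set of positive functions. By compactness there are continuous $\chi_1,\dots,\chi_l\ge0$ and $\delta>0$ such that
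$$\max_i\Big|\int\chi_i\,gg_J\Big|\ge\delta\qquad\text{on }\mathcal P.$$
The sets
$$\mathcal O_i=\Big\{p\in\mathcal P:\ \Big|\int\chi_j\,gg_J\Big|<\delta\text{ for }1\le j\le i\Big\}$$
are open in $\mathcal P$, with $\mathcal O_0=\mathcal P$ and $\mathcal O_l=\emptyset$. We show by induction on $i$ that some $\gamma\in U$ has $Z(\gamma)\subset\mathcal O_i$.

Suppose $\gamma\in U$ and $Z(\gamma)\subset\mathcal O_{i-1}$. Take a Morse function $\phi$ on $\partial\Omega$ and a small $\tau>0$, and set
$$\gamma_n=\gamma\,(1+a\cos n\phi),\qquad a=\big(1-(1+\tau\gamma\chi_i)^{-2}\big)^{1/2}.$$
If $\tau$ is small enough, all $\gamma_n$ belong to $U$. Since $\nabla\phi\ne0$ almost everywhere, periodic averaging gives
$$\gamma_n\rightharpoonup\gamma,\qquad\frac1{\gamma_n}\rightharpoonup\frac1{\gamma\sqrt{1-a^2}}=\frac1\gamma+\tau\chi_i .$$

If every $Z(\gamma_n)$ contained a point outside $\mathcal O_i$, a subsequence of these points would converge to some $p\notin\mathcal O_i$. But (15) gives $p\in Z(\gamma)\subset\mathcal O_{i-1}$ and $\int\chi_i\,gg_J=0$, so $p\in\mathcal O_i$. Hence $Z(\gamma_n)\subset\mathcal O_i$ for some $n$. ∎

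**Proposition 3.3.** *In case (c), with $\gamma$ separating, (9) implies $f=\tilde f$ and $b_k=\tilde b_k$ for $k=0,\dots,N$.*

*Proof.* Let $G_D$ be the Dirichlet inverse of $-\Delta$ in $\Omega$. The solution of the equation in (3) with zero Dirichlet values is the polynomial series
$$w_D=\sum_{j\ge0}(-s^2G_Dm)^jG_D\,mf=\sum_{n\ge1}\varepsilon^nw_n(s).$$

Outside $K$, $\Delta w_n$ is a linear combination of $w_1,\dots,w_{n-1}$. So if $\partial_\nu w_1,\dots,\partial_\nu w_n$ vanish identically, then $w_1,\dots,w_n$ vanish outside $K$, by induction and uniqueness for the Cauchy problem. By Lemma 2.2 and $f\ne0$, this cannot happen for all $n$.

Let $n$ be the first index with $\partial_\nu w_n\not\equiv0$, and write
$$-\partial_\nu w_n=\sum_{j=0}^Js^jg_j,\qquad g_J\ne0 .$$
Each coefficient of $w_n$ is harmonic in $\Omega\setminus K$ and vanishes on $\partial\Omega$. Therefore the $g_j$ are smooth, and $g_J$ does not vanish on any nonempty open subset of $\partial\Omega$.

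The difference $v=w-w_D$ solves
$$(-\Delta+s^2m)v=0,\qquad\partial_\nu v+s\gamma v=-\partial_\nu w_D.$$
For fixed $s>0$ it follows that
$$v=\varepsilon^n\big(v_s+O(\varepsilon)\big),\qquad v_s=T_\gamma(s)\sum_{j=0}^Js^jg_j.$$

Move the contribution of $w_D$ to the right side of (13), which remains a polynomial series. The terms of order $\varepsilon^{r+n}$ show that $s^2\int q\psi_0v_s$ is a polynomial in $s$.

Take $\psi_0$ real and put $g=-\partial_\nu G_D(q\psi_0)$, a smooth function on $\partial\Omega$. Green's formula gives

$$\int_\Omega q\psi_0\psi_1\,dx=\int_{\partial\Omega}g\,\psi_1\,dS\qquad\text{for harmonic }\psi_1\in H^1(\Omega).\tag{16}$$

With $\psi_1=v_s$, we see that (14) is a polynomial. Since $\gamma$ is separating, $gg_J=0$, and hence $g=0$.

By (16), $q$ is orthogonal to all products of two harmonic functions on $\mathbb R^d$. As observed by Calderón [3], these products include every exponential $e^{i\xi\cdot x}$. Thus $q=0$, contrary to (12). ∎

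### 3.4 Simultaneous recovery of all unknowns

So far the two models had the same orders. We now remove this assumption, also for terms that are absent where the measurement is taken.

**Theorem 3.1.** *Consider case (a), case (b), or case (c) with $\gamma$ in the dense $G_\delta$ set of Lemma 3.3. Suppose that two admissible models give the same observation (i) or (ii) for $t<T$, where $T>0$ is arbitrary. Then $N=\tilde N$ and, after renumbering,*
$$c=\tilde c,\qquad f=\tilde f,\qquad\alpha_k=\tilde\alpha_k,\qquad b_k=\tilde b_k\quad(k=1,\dots,N).$$

*Proof.* By Section 2, $\hat E(s)=\hat{\tilde E}(s)$ on the observation set for all $s>0$.

**Step 1.** The exterior.

Consider observation (i). If $\hat E$ vanished on $O$ for all $s$, then by (8) and Lemma 3.1 so would every $w(s,z)$. Analyticity in $x\in\Omega\setminus K$ and Lemma 2.2 would then give $f=0$. Hence $\hat E(s)|_O\ne0$ for $s$ in an interval.

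Comparing the two equations (2) on $O$ yields
$$\sum_kb_k^es^{\alpha_k}=\sum_k\tilde b_k^es^{\tilde\alpha_k}$$
on this interval. So the exterior terms agree, and in particular $\alpha_1=\tilde\alpha_1$. For observation (ii) this agreement is assumed.

The difference $\hat E-\hat{\tilde E}$ now solves $(-\Delta+\kappa^2)v=0$ in the connected set $\Omega\setminus K$. We claim that it vanishes there.

- For (i), this follows from analyticity in $x$.
- For $\Sigma\subset\partial\Omega$, the boundary condition gives zero Cauchy data on $\Sigma$.
- For $\Sigma$ on a sphere, the difference vanishes on the whole sphere by analyticity. It then vanishes outside the sphere by uniqueness for the exterior Dirichlet problem, and so in all of $\Omega\setminus K$.

**Step 2.** The exponents produced by a hidden term.

Let term $k$ of the first model be hidden. Some function $h_\eta$ in (8), with $\eta\in C_c^\infty(\Omega\setminus K)$, must depend on $z_k$. Otherwise (9) would hold between the first model and the one obtained from it by replacing $b_k$ by zero. The applicable one of Propositions 3.1–3.3 would then give $b_k=0$.

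Expand this $h_\eta$ in all variables except $z_k$, and choose a nonconstant coefficient $\varphi(z_k)$. In (6), neither $\mathcal G$ nor $m^e$ depends on $z_k$, and only finitely many terms contribute to $\varphi$. Thus $\varphi$ is a finite sum of bounded multilinear expressions in $(b_0+b_kz_k)^{-1}\in L^\infty$. It is holomorphic in a half plane $\operatorname{Re}z_k>-\delta$ and bounded for $\operatorname{Re}z_k\ge0$.

Let $S=\{n\ge1:\varphi^{(n)}(0)\ne0\}$. This set is infinite, because a nonconstant polynomial is unbounded on a half plane.

Moreover, $\gcd S=1$. If some $p\ge2$ divided all elements of $S$, then $\varphi$ would be invariant near $0$ under rotation by $2\pi/p$. Its rotated copies would define a bounded entire function, contradicting Liouville's theorem.

By Lemma 3.1, the expansion of $s\int\eta\hat E$ contains nonzero terms with the powers $s^{e+n\alpha_k}$, $n\in S$. Here $e$ is a fixed integer combination of $1$ and the $\alpha_j$ with $j\ne k$. By Step 1, the second model gives the same expansion. Therefore

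$$e+n\alpha_k\in\mathbb N_0+\mathbb N_0\tilde\alpha_1+\dots+\mathbb N_0\tilde\alpha_{\tilde N}\qquad\text{for all }n\in S.\tag{17}$$

**Step 3.** The orders.

Taking differences in (17) shows that $\alpha_k$, and then also $e$, lies in the rational span of $1,\tilde\alpha_1,\dots,\tilde\alpha_{\tilde N}$. Letting $n\to\infty$ shows that the coordinates of $\alpha_k$ in this basis are nonnegative. For exterior terms the same holds by Step 1.

By symmetry, the two independent families $\{1,\alpha_j\}$ and $\{1,\tilde\alpha_j\}$ generate the same cone over the nonnegative rationals. The extreme rays of this cone are spanned by the members of either family. Hence $N=\tilde N$ and, after renumbering,
$$\tilde\alpha_k=r_k\alpha_k\qquad\text{with }r_k\in\mathbb Q,\ r_k>0.$$

For exterior terms $r_k=1$, so hidden terms correspond to hidden terms. For a hidden term, the $\tilde\alpha_k$-coordinate in (17) is $n/r_k$, which must be an integer for every $n\in S$. Since $\gcd S=1$, the number $1/r_k$ is an integer. By symmetry so is $r_k$, and therefore $r_k=1$.

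**Step 4.** Coefficients and source.

The orders agree, so Step 1 and Subsection 3.1 give (9). Propositions 3.1–3.3 complete the proof. ∎

The second order models of [11] with damping terms $\partial_t^{\alpha_k}\Delta u$ have coefficients that are constant, or constant multiples of $c(x)^2$. For such models one irrational order is enough, and a viscous term of order $1$ is allowed.

**Corollary 3.1.** *Theorem 3.1 remains true if (A1) is replaced, for both models, by the following condition. The orders $\alpha_1,\dots,\alpha_N$ are distinct numbers in $(0,1]$, at least one of them is irrational, and $b_k=\beta_kb_1$ for $k\ge1$ with unknown constants $\beta_k>0$.*

*Proof.* Now $\hat E(s)=w(s,\Lambda(s))$, where $w$ is defined by (3) with $N=1$ and $\Lambda(s)=\sum_{k\ge1}\beta_ks^{\alpha_k}$. We first check that $h(s,s\log s,\Lambda(s))\equiv0$ implies $h=0$.

Split $\Lambda=\Lambda_0+\Lambda_1$ into its terms of rational and irrational order. Then $\Lambda_1\sim Cs^a$ with $a$ irrational. Write
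$$h(s,\lambda,\Lambda_0(s)+\zeta)=\sum_jh_j(s,\lambda)\,\zeta^j .$$
The $h_j$ are holomorphic in $(s^{1/n},\lambda)$ for some integer $n$. Each nonzero $h_j$ therefore satisfies
$$h_j(s,s\log s)\sim C_j\,s^{e_j}(\log s)^{l_j},$$
with $C_j\ne0$ and rational $e_j\ge0$. The numbers $e_j+ja$ are distinct and at least $ja$. So for $\zeta=\Lambda_1(s)$, the term with the smallest such number cannot be cancelled.

With this in place of Lemma 3.1, Step 1 above applies and gives $\Lambda=\tilde \Lambda$. It also gives $\hat E=\hat{\tilde E}$ outside $K$, and (9) follows. Propositions 3.1–3.3 finish the proof. ∎

**Remark 3.1.** An initial displacement $u_0\in H^2(\Omega)$ supported in $K$, with Caputo derivatives, is covered by considering $u-u_0$. Then $\sigma$ is the Heaviside function and $f=c^2\Delta u_0$. In case (c), every such $u_0\neq0$ is therefore determined together with the medium. An initial velocity corresponds to $\sigma=\delta$.

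**Remark 3.2.** We have not removed the assumption that $b_1$ is constant in case (a). Doing so would also settle the undamped problem for nonnegative sources. Indeed, for $N=1$ and $b_1=c^2$,
$$w(s,z)=\frac1{1+z}\Big(-c^2\Delta+\frac{s^2}{1+z}\Big)^{-1}f,$$
which carries exactly the information of the undamped equation. In cases (b) and (c) this choice of $b_1$ is covered, because the boundary condition depends on $s$ separately.

**Remark 3.3.** The results concern uniqueness only. The proofs use analytic continuation and an arithmetic condition on the orders, and they give no stability estimate. Models in which all orders are rational are not covered.
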